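\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\elm}{\mathrel{\epsilon}}
\newcommand{\cov}{\mathrel{\lhd}}
\newcommand{\pos}{\mathrel{\ltimes}}
\newcommand{\meets}{\mathrel{\between}}
\newcommand{\covpt}{\cov_{\mathcal{I}p}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\FSeq}{\Nat^{*}}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\FBaire}{\mathcal{B}}
\newcommand{\FReal}{\mathcal{R}}
\newcommand{\FUInt}{\mathcal{I}}
\newcommand{\FNat}{\mathcal{N}}
\newcommand{\Cont}{\mathrm{PoPC}}
\newcommand{\mBI}{\mathrm{BI}_{\mathbf{M}}}
\newcommand{\HB}{\mathrm{HB}}
\newcommand{\step}[2]{\smallskip\noindent($#1 \Rightarrow #2$)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
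\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title{Pointfree continuity for regular topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Kawai and Sambin showed that their principle of pointfree continuity
  for the formal Baire space, and for the formal unit interval, is
  equivalent to spatiality of the topology in question. We obtain both
  results from one short argument, which uses only that the topology is
  regular. The further equivalences with monotone bar induction, the
  Heine--Borel theorem and spatiality of the formal reals are then proved
  directly from the rules that generate the covers. All proofs are
  intuitionistic, predicative and free of choice.
\end{abstract}
\maketitle

\section{Introduction}
Brouwer's treatment of functions on choice sequences rests on passing
from a property of all points to an inductive derivation. In pointfree
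topology this passage is called spatiality. For the formal Baire space
$\FBaire$ it amounts to monotone bar induction, and for the formal reals
$\FReal$ and the formal unit interval $\FUInt$ it amounts to the
Heine--Borel theorem (see Fourman and Grayson~\cite{FG}, and Gambino and
Schuster~\cite{GS}).

Kawai and Sambin~\cite{KS} introduced a corresponding principle for
maps. Their principle of pointfree continuity $\Cont_{\cS,\cT}$ asserts
that a relation between the bases of $\cS$ and $\cT$ is a morphism as
soon as it sends points to points. Their main result is that, for
$\cS = \FBaire$ and $\cS = \FUInt$, the principle is equivalent to
spatiality of $\cS$ and to the two statements just mentioned
\cite[Theorems 3.10 and 4.3]{KS}. They treat the two spaces by different
methods. For $\FBaire$, they eliminate the $\zeta$-rule from derivations
and describe the relevant relations as monotone partial functions. For
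$\FUInt$, they reach spatiality by way of compactness of $\FUInt$, the
Heine--Borel theorem and spatiality of $\FReal$.

Our aim is to show that a single separation argument does this work in
both cases. Applied to a constant relation, the principle says that a
family which contains every point covers the whole space. If the space
is regular, this is already spatiality: to cover a neighbourhood, add
its exterior to the family, cover the whole space, and discard the
exterior again. Hence the principle is equivalent to spatiality for
every regular topology (Theorem~\ref{thm:main}). For this class of
topologies, that answers the question at the end of
\cite[Section 2]{KS} whether spatiality is necessary for the principle.

In Sections~\ref{sec:baire} and~\ref{sec:real} we check that $\FBaire$
and $\FUInt$ are regular, and we derive every equivalence in the two
theorems of Kawai and Sambin. We need no images of relations, no
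monotonisation, no $\zeta$-elimination and no description of the points
of $\FBaire$. Compactness enters only where the Heine--Borel theorem
itself is concerned.

The ingredients have earlier sources. The separation argument is
standard in locale theory, where it is used to show that compact regular
locales are spatial (Isbell~\cite{Isbell}, Johnstone
\cite[Chapter III]{Johnstone}). A special case for $\FBaire$ occurs in
the proof of \cite[Theorem 3.10]{KS}. The constant relation, and the fact
that spatiality suffices for the principle, are also from~\cite{KS}. Our
treatment of bar induction is close to that of van den Berg and Moerdijk
\cite[Proposition 3.13]{BM}. The two inductions on finite covers in
Section~\ref{sec:real} are versions of arguments of Cederquist and
Negri~\cite{CN} and Palmgren~\cite{Palmgren}, and we give them in full.
Our contribution is the reduction to Theorem~\ref{thm:main} and the
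shorter proof that results from it.

\subsection*{Remark on foundations}
As in~\cite{KS}, the setting is the Minimalist Foundation~\cite{Maietti}
with inductively generated covers and their greatest positivities
\cite{CSSV,MMR}. We apply induction on a cover only to subsets, so never
to a property that quantifies over points. We take for granted only what
the statements in~\cite{KS} presuppose: that $\FBaire$, $\FReal$ and
$\FUInt$ are positive topologies, and that the points of the last two are
the Dedekind reals and the Dedekind reals in $[0,1]$.

\begin{notation}
  We write $a \elm U$ for membership in a subset, and $U \meets V$ when
  $U$ and $V$ have a common element. A finite subset is one given by a
  list. For a relation $s \subseteq S \times T$ and subsets
  $U \subseteq S$, $V \subseteq T$, put
  \begin{gather*}
    s_{*}U = \{ b \mid (\exists a \elm U)\, a \mathrel{s} b \}, \qquad
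    s^{-}V = \{ a \mid (\exists b \elm V)\, a \mathrel{s} b \}, \\
    s^{*}V = \{ a \mid (\forall b \in T)(a \mathrel{s} b \to b \elm V) \},
  \end{gather*}
  and $s^{-}b = s^{-}\{b\}$. Note that $U \meets s^{-}V$ if and only if
  $s_{*}U \meets V$.
\end{notation}

\section{Continuity principle for regular topologies}\label{sec:general}

\subsection{Positive topologies}
We begin with the definitions used in~\cite{KS}.

\begin{definition}
  A \emph{positive topology} $\cS = (S,\cov,\pos)$ consists of a set $S$
  and two relations between elements and subsets of $S$, the
  \emph{cover} and the \emph{positivity}, which satisfy
  \begin{gather*}
    \frac{a \elm U}{a \cov U} \qquad
    \frac{a \cov U \quad U \cov V}{a \cov V} \qquad
    \frac{a \cov U \quad a \cov V}{a \cov U \downarrow V} \\[.5em]
    \frac{a \pos U}{a \elm U} \qquad
    \frac{a \pos U \quad (\forall b \in S)(b \pos U \to b \elm V)}{a \pos V}
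    \qquad
    \frac{a \cov U \quad a \pos V}{U \pos V}.
  \end{gather*}
  Here $U \cov V$ means that $a \cov V$ for all $a \elm U$, and
  $U \pos V$ means that $a \pos V$ for some $a \elm U$. The subset
  $a \downarrow b$ consists of those $c$ with $c \cov \{a\}$ and
  $c \cov \{b\}$, and $U \downarrow V$ is the union of the
  $a \downarrow b$ for $a \elm U$ and $b \elm V$. The last rule is called
  \emph{compatibility}. We say that $\cS$ has the \emph{greatest
  positivity} if $\pos$ contains every relation that satisfies the three
  rules of the second row.
\end{definition}

\begin{definition}
  A subset $Z \subseteq S$ \emph{splits} the cover if $a \elm Z$ and
  $a \cov U$ imply $Z \meets U$. It \emph{enters} the positivity if
  $a \elm Z \subseteq V$ implies $a \pos V$. It is \emph{filtering} if
  $a,b \elm Z$ implies $Z \meets a \downarrow b$. An \emph{ideal point},
  or simply a \emph{point}, is an inhabited subset with these three
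  properties.

  We write $a \covpt U$ if $\alpha \meets U$ for every point $\alpha$
  with $a \elm \alpha$. The topology $\cS$ is \emph{spatial} if
  $a \covpt U$ always implies $a \cov U$. A \emph{bar} of $\cS$ is a
  subset that meets every point.
\end{definition}

The \emph{formal topology of natural numbers} $\FNat$ has base $\Nat$,
and both $n \cov U$ and $n \pos U$ mean $n \elm U$. Clearly it has the
greatest positivity, and $\{0\}$ is one of its points.

The following fact is well known.

\begin{lemma}\label{lem:enter}
  If $\cS$ has the greatest positivity, then every subset $Z$ that
  splits the cover enters the positivity.
\end{lemma}
\begin{proof}
  Let $a \pos' V$ mean $a \elm Z \subseteq V$. The first rule for a
  positivity is immediate. The second holds because $a \pos' U$ implies
  $b \pos' U$ for all $b \elm Z$. Compatibility holds because $Z$ splits
  the cover. Hence $\pos'$ is contained in $\pos$.
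\end{proof}

\subsection{The principle and spatiality}

\begin{definition}
  A relation $s \subseteq S \times T$ is a \emph{formal map} from $\cS$
  to $\cT$ if, for all $b,c \in T$ and $V \subseteq T$,
  \begin{itemize}
    \item[(FM1)] $S \cov s^{-}T$;
    \item[(FM2)] $s^{-}b \downarrow s^{-}c \cov s^{-}(b \downarrow c)$;
    \item[(FM3)] $b \cov V$ implies $s^{-}b \cov s^{-}V$;
    \item[(FM4)] $s^{-}b \pos s^{*}V$ implies $b \pos V$.
  \end{itemize}
  The \emph{principle of pointfree continuity} is the following
  statement.
  \begin{description}
    \item[($\Cont_{\cS,\cT}$)] If $s \subseteq S \times T$ is such that
      $s_{*}\alpha$ is a point of $\cT$ for every point $\alpha$ of
      $\cS$, then $s$ is a formal map.
  \end{description}
\end{definition}

Regularity has its usual pointfree meaning.

\begin{definition}
  The \emph{exterior} of $b \in S$ is
  $b^{\perp} = \{ c \mid c \downarrow b \cov \emptyset \}$. We write
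  $b \prec a$ if $S \cov \{a\} \cup b^{\perp}$. The topology $\cS$ is
  \emph{regular} if $a \cov \{ b \mid b \prec a \}$ for all $a \in S$.
\end{definition}

\begin{theorem}\label{thm:main}
  For a regular positive topology $\cS$, the following are equivalent.
  \begin{enumerate}
    \item $\cS$ is spatial.
    \item $\Cont_{\cS,\cT}$ holds for every $\cT$ with the greatest
      positivity.
    \item $\Cont_{\cS,\FNat}$.
    \item $S \cov U$ for every bar $U$ of $\cS$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  \step{1}{2} Suppose that $s_{*}$ sends points to points. By
  spatiality, $a \cov s^{-}W$ holds whenever $s_{*}\alpha \meets W$ for
  every point $\alpha$ containing $a$. We use this three times. Since
  $s_{*}\alpha$ is inhabited, it meets $T$, which gives (FM1). If
  $a \elm s^{-}b \downarrow s^{-}c$, then $b,c \elm s_{*}\alpha$ because
  $\alpha$ splits the cover. So $s_{*}\alpha$ meets $b \downarrow c$,
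  which gives (FM2). If $a \elm s^{-}b$ and $b \cov V$, then
  $s_{*}\alpha$ contains $b$ and so meets $V$, which gives (FM3).

  For (FM4), put $Z = \{ b \mid s^{-}b \pos s^{*}V \}$. Then
  $Z \subseteq V$, since $a \pos s^{*}V$ implies $a \elm s^{*}V$.
  Moreover $Z$ splits the cover of $\cT$. Indeed, if $b \elm Z$ and
  $b \cov W$, then $s^{-}W \pos s^{*}V$ by (FM3) and compatibility, that
  is, $Z \meets W$. By Lemma~\ref{lem:enter}, $b \pos V$ for all
  $b \elm Z$.

  \step{2}{3} Take $\cT = \FNat$.

  \step{3}{4} If $U$ is a bar, the relation $s = U \times \{0\}$ sends
  every point to $\{0\}$. Hence $S \cov s^{-}\Nat = U$ by (FM1).

  \step{4}{1} Let $a \covpt U$. By regularity, it suffices to show
  $b \cov U$ for each $b \prec a$. Every point meets
  $\{a\} \cup b^{\perp}$, and therefore meets $U \cup b^{\perp}$. So
  $U \cup b^{\perp}$ is a bar, and it covers $b$ by (4). Thus
  \[
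    b \cov (U \cup b^{\perp}) \downarrow \{b\}
    = (U \downarrow \{b\}) \cup (b^{\perp} \downarrow \{b\}) \cov U,
  \]
  because $b^{\perp} \downarrow \{b\} \cov \emptyset$.
\end{proof}

\section{The Baire space}\label{sec:baire}
Let $\FSeq$ be the set of finite sequences of natural numbers. We write
$\nil$ for the empty sequence, $a * n$ for $a$ followed by $n$, and
$a \leq b$ if $a$ extends $b$, possibly trivially. A subset
$K \subseteq \FSeq$ is \emph{monotone} if $a \leq b \elm K$ implies
$a \elm K$. It is \emph{inductive} if $a \elm K$ whenever $a * n \elm K$
for all $n$.

\begin{definition}
  The \emph{formal Baire space} $\FBaire$ has base $\FSeq$, the cover
  generated by
  \[
    \frac{a \elm U}{a \cov U}\,(\eta) \qquad
    \frac{a \leq b \quad b \cov U}{a \cov U}\,(\zeta) \qquad
    \frac{(\forall n \in \Nat)\, a * n \cov U}{a \cov U}\,(\digamma),
  \]
  and the greatest positivity.
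\end{definition}
In other words, $\{ a \mid a \cov U \}$ is the least monotone inductive
subset containing $U$.

\begin{proposition}\label{prop:baire}
  $\FBaire$ is regular.
\end{proposition}
\begin{proof}
  The extensions of $a$ form a monotone subset. It is also inductive,
  since $c$ extends $a$ if both $c * 0$ and $c * 1$ do. Hence
  $c \cov \{a\}$ implies $c \leq a$. It follows that $b \downarrow a$ is
  empty whenever $b \neq a$ has the same length as $a$. By induction on
  $n$, the sequences of length $n$ cover $\nil$, and so they cover
  $\FSeq$. Take for $n$ the length of $a$. Since equality on $\FSeq$ is
  decidable, we get $\FSeq \cov \{a\} \cup a^{\perp}$, that is,
  $a \prec a$.
\end{proof}

\emph{Monotone bar induction} is the following statement.
\begin{description}
  \item[($\mBI$)] An inductive subset of $\FSeq$ that includes a monotone
    bar of $\FBaire$ contains $\nil$.
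\end{description}

\begin{theorem}[{Kawai and Sambin \cite[Theorem 3.10]{KS}}]\label{thm:baire}
  The following are equivalent.
  \begin{enumerate}
    \item $\FBaire$ is spatial.
    \item $\Cont_{\FBaire,\cT}$ holds for every $\cT$ with the greatest
      positivity.
    \item $\Cont_{\FBaire,\FNat}$.
    \item $\nil \covpt U$ implies $\nil \cov U$, for all
      $U \subseteq \FSeq$.
    \item $\mBI$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Since $\FSeq \cov \{\nil\}$, every point contains $\nil$, and (4) says
  that every bar covers $\FSeq$. Thus (1)--(4) are equivalent by
  Theorem~\ref{thm:main} and Proposition~\ref{prop:baire}.

  \step{5}{4} If $U$ is a bar, then $\{ a \mid a \cov U \}$ is a monotone
  inductive bar, so it contains $\nil$.

  \step{4}{5} Let $U \subseteq V$, where $U$ is a monotone bar and $V$ is
  inductive. The subset $K = \{ a \mid (\forall b \leq a)\, b \elm V \}$
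  is monotone and contains $U$. It is also inductive: if every $a * n$ is
  in $K$, then $V$ contains all proper extensions of $a$, and hence $a$
  itself. Since $\nil \cov U$, we have $\nil \elm K \subseteq V$.
\end{proof}

\section{The real numbers}\label{sec:real}

\subsection{Formal reals and the formal unit interval}
In this section $S$ is the set of \emph{intervals}, that is, pairs
$(p,q)$ of rationals with $p < q$. We write $(p',q') \leq (p,q)$ if
$p \leq p'$ and $q' \leq q$, and $(p',q') < (p,q)$ if both inequalities
are strict. A number $x$ \emph{lies in} $(p,q)$ if $p < x < q$. Two
intervals $(p,q)$ and $(p',q')$ are \emph{disjoint} if $q \leq p'$ or
$q' \leq p$, or equivalently, if no rational lies in both.

\begin{definition}
  The \emph{formal reals} $\FReal$ have base $S$ and the cover
  $\cov_{\FReal}$ generated by
  \begin{gather*}
    \frac{a \elm U}{a \cov U}\,(\mathrm{R1}) \qquad
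    \frac{a \leq b \quad b \cov U}{a \cov U}\,(\mathrm{R2}) \qquad
    \frac{(\forall b < a)\, b \cov U}{a \cov U}\,(\mathrm{R3}) \\[.5em]
    \frac{p < p' < q' < q \quad (p,q') \cov U \quad (p',q) \cov U}
         {(p,q) \cov U}\,(\mathrm{R4}).
  \end{gather*}
  The \emph{formal unit interval} $\FUInt$ has base $S$ and the cover
  $\cov_{\FUInt}$ generated by these rules and
  \[
    \frac{q < 0 \ \text{ or } \ 1 < p}{(p,q) \cov U}\,(\mathrm{R5}).
  \]
  Both carry the greatest positivity.
\end{definition}

\begin{lemma}\label{lem:glue}
  Let $\cov$ be either of the two covers.
  \begin{enumerate}
    \item \textup{(Gluing)} If $(p,q) \cov U$ and $(p',q') \cov U$, where
      $p' < q$ and $p < q'$, then $(p,q') \cov U$.
    \item If $b < a$, then
      $S \cov \{a\} \cup \{ c \mid c \text{ is disjoint from } b \}$.
    \item If $c$ is disjoint from $(0,1)$, then
      $c \cov_{\FUInt} \emptyset$.
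  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) If $q' \leq q$ or $p' \leq p$, use (R2). Otherwise
  $p < p' < q < q'$, and (R4) applies.

  (2) Let $a = (p,q)$ and $b = (p',q')$. By (R2), it suffices to cover
  the intervals $(r,t) \geq a$. Such an interval is obtained by gluing
  $(r,p')$, $a$ and $(q',t)$, and the first and last of these are
  disjoint from $b$.

  (3) Rule (R5) applies to every $c' < c$. Now use (R3).
\end{proof}

\begin{proposition}\label{prop:interval}
  $\FUInt$ is regular.
\end{proposition}
\begin{proof}
  Let $x$ be a rational in $(0,1)$. If $x$ lies in $d$ and
  $d \cov_{\FUInt} U$, then $x$ lies in a member of $U$, since each of
  (R1)--(R5) preserves this property. So if $c$ and $b$ are disjoint,
  every $d \elm c \downarrow b$ is disjoint from $(0,1)$, and
  $c \elm b^{\perp}$ by Lemma~\ref{lem:glue}(3). By
  Lemma~\ref{lem:glue}(2), $b < a$ now implies $b \prec a$. Regularity
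  follows from (R3).
\end{proof}

With Theorem~\ref{thm:main}, this already proves that
$\Cont_{\FUInt,\FNat}$ is equivalent to spatiality of $\FUInt$.

\subsection{The Heine--Borel theorem}
We now identify points with real numbers in the standard way. Sending a
Dedekind real $x$ to the subset of intervals in which it lies is a
bijection onto the points of $\FReal$, and it restricts to a bijection
from $[0,1]$ onto the points of $\FUInt$ (see Negri and Soravia
\cite[Proposition 9.2]{NS} and Cederquist and Negri~\cite{CN}). A bar of
$\FUInt$ is thus a covering of $[0,1]$ by intervals, and the
\emph{Heine--Borel theorem} reads as follows.
\begin{description}
  \item[($\HB$)] Every bar of $\FUInt$ has a finite subset which is a bar
    of $\FUInt$.
\end{description}

\begin{lemma}\label{lem:finite}
  Let $F \subseteq S$ be finite and let $t \geq 0$ be rational. If every
  rational in $[0,t]$ lies in a member of $F$, then
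  $(0,v) \cov_{\FReal} F$ for some $v > t$.
\end{lemma}
\begin{proof}
  We use induction on the length of $F$. Take $(u,v) \elm F$ with
  $u < t < v$. If $u \leq 0$, then $(0,v) \cov_{\FReal} F$ by (R2). If
  $u > 0$, every rational in $[0,u]$ lies in one of the other members of
  $F$. So $(0,v') \cov_{\FReal} F$ for some $v' > u$ by the induction
  hypothesis, and we glue $(0,v')$ to $(u,v)$.
\end{proof}

\begin{theorem}[{Kawai and Sambin \cite[Theorem 4.3]{KS}}]\label{thm:real}
  The following are equivalent.
  \begin{enumerate}
    \item $\FUInt$ is spatial.
    \item $\Cont_{\FUInt,\cT}$ holds for every $\cT$ with the greatest
      positivity.
    \item $\Cont_{\FUInt,\FNat}$.
    \item $S \cov_{\FUInt} U$ for every bar $U$ of $\FUInt$.
    \item $\HB$.
    \item $\FReal$ is spatial.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Items (1)--(4) are equivalent by Theorem~\ref{thm:main} and
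  Proposition~\ref{prop:interval}.

  \step{4}{5} Let $U$ be a bar of $\FUInt$. Call an interval $b$
  \emph{good} if $b \cov_{\FUInt} F$ for some finite $F \subseteq U$. We
  show by induction on $a \cov_{\FUInt} U$ that every $b < a$ is good.
  For (R1) take $F = \{a\}$, and for (R5) take $F = \emptyset$. The case
  (R2) is immediate. For (R3), choose $c$ with $b < c < a$ and apply the
  induction hypothesis to $c$. For (R4), let $b = (r,t) < (p,q)$.
  Enlarging $b$, we may assume that $r \leq p'$ and $q' \leq t$. Choose
  rationals $p' < m < n < q'$. Then $(r,n) < (p,q')$ and
  $(m,t) < (p',q)$ are good, and hence so is $b$, by gluing.

  By (4) we have $(-2,3) \cov_{\FUInt} U$, so $(-1,2) \cov_{\FUInt} F$
  for some finite $F \subseteq U$. Since every $x$ in $[0,1]$ lies in
  $(-1,2)$, this $F$ is a bar.

  \step{5}{6} Let $a \covpt U$ in $\FReal$. By (R3), it suffices to show
  $b \cov_{\FReal} U$ for each $b < a$. An increasing affine map with
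  rational coefficients permutes the reals and the intervals and
  preserves (R1)--(R4), so we may assume that $b = (0,1)$. Then every $x$
  in $[0,1]$ lies in $a$, and $U$ is a bar of $\FUInt$. By $\HB$ it
  includes a finite bar. Lemma~\ref{lem:finite} with $t = 1$, followed by
  (R2), gives $b \cov_{\FReal} U$.

  \step{6}{4} Let $U$ be a bar of $\FUInt$. Then $(0,1) \covpt U$ in
  $\FReal$. So $(0,1) \cov_{\FReal} U$ by (6), and hence
  $(0,1) \cov_{\FUInt} U$. The numbers $0$ and $1$ also lie in members of
  $U$. Gluing these two members to $(0,1)$ gives an interval $a > (0,1)$
  with $a \cov_{\FUInt} U$. Finally, $S \cov_{\FUInt} \{a\}$ by
  Lemma~\ref{lem:glue}(2) and (3).
\end{proof}

\begin{remark}
  If $x$ ranges over all rationals, the proof of
  Proposition~\ref{prop:interval} shows that $\FReal$ is regular; in that
  case $c \downarrow b$ is empty for disjoint $c$ and $b$. Hence
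  $\Cont_{\FReal,\FNat}$ can be added to the list in
  Theorem~\ref{thm:real}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM}
B.~van den Berg and I.~Moerdijk.
Derived rules for predicative set theory: an application of sheaves.
\emph{Ann. Pure Appl. Logic}, 163:1367--1383, 2012. arXiv:1009.3553.

\bibitem{CN}
J.~Cederquist and S.~Negri.
A constructive proof of the Heine--Borel covering theorem for formal reals.
In \emph{Types for Proofs and Programs}, LNCS 1158, pages 62--75.
Springer, 1996.

\bibitem{CSSV}
T.~Coquand, G.~Sambin, J.~Smith, and S.~Valentini.
Inductively generated formal topologies.
\emph{Ann. Pure Appl. Logic}, 124:71--106, 2003.

\bibitem{FG}
M.~P. Fourman and R.~J. Grayson.
Formal spaces.
In \emph{The L.~E.~J. Brouwer Centenary Symposium}, pages 107--122.
North-Holland, 1982.

\bibitem{GS}
N.~Gambino and P.~Schuster.
Spatiality for formal topologies.
\emph{Math. Structures Comput. Sci.}, 17(1):65--80, 2007.

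\bibitem{Isbell}
J.~R. Isbell.
Atomless parts of spaces.
\emph{Math. Scand.}, 31:5--32, 1972.

\bibitem{Johnstone}
P.~T. Johnstone.
\emph{Stone Spaces}.
Cambridge University Press, 1982.

\bibitem{KS}
T.~Kawai and G.~Sambin.
The principle of pointfree continuity.
\emph{Log. Methods Comput. Sci.}, 15(1):22:1--22:25, 2019.
arXiv:1802.04512.

\bibitem{Maietti}
M.~E. Maietti.
A minimalist two-level foundation for constructive mathematics.
\emph{Ann. Pure Appl. Logic}, 160:319--354, 2009.

\bibitem{MMR}
M.~E. Maietti, S.~Maschio, and M.~Rathjen.
Inductive and coinductive topological generation with Church's thesis and
the axiom of choice.
\emph{Log. Methods Comput. Sci.}, 18(4), 2022. arXiv:2103.16592.

\bibitem{NS}
S.~Negri and D.~Soravia.
The continuum as a formal space.
\emph{Arch. Math. Logic}, 38:423--447, 1999.

\bibitem{Palmgren}
E.~Palmgren.
Continuity on the real line and in formal spaces.
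In \emph{From Sets and Types to Topology and Analysis}, pages 165--175.
Oxford University Press, 2005.

\end{thebibliography}

\end{document}
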